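\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Erd\H{o}s--Selfridge problem for lattice coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the homogeneous form of the odd covering problem of Erd\H{o}s
and Selfridge in every dimension: $\Z^n$ is not a finite union of proper
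sublattices with distinct odd indices. The same holds for subgroups of
any nilpotent group. We also settle a new case of the original problem,
by showing that $\Z$ has no covering system whose moduli are distinct,
odd and composite.
\end{abstract}

\maketitle

\section{Introduction}
We study coverings of $\Z^n$ by finitely many sublattices, no two of
which have the same index. These are the homogeneous counterparts of
covering systems of congruences with distinct moduli. Our aim is to
decide whether all the indices in such a covering can be odd.

\begin{definition}
A \emph{lattice} is a subgroup of finite index in $\Z^n$. A
\emph{covering} of a group $G$ is a finite collection of proper
subgroups of finite index whose union is $G$. A \emph{covering system}
is a finite collection of residue classes, with moduli greater
than~$1$, whose union is~$\Z$. A covering, or covering system, is
\emph{distinct} if its indices, or moduli, are pairwise different.
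\end{definition}

Cochrane and Myerson~\cite{CM} constructed a distinct covering
of~$\Z^2$, and so $\Z^n$ has one for every $n\ge2$. Our main result is
that none of these coverings can avoid the prime~$2$.

\begin{maintheorem}[Theorem~\ref{thm:lattices}]\label{thm:A}
For every $n$, every distinct covering of $\Z^n$ contains a lattice of
even index. More generally, every distinct covering of a nilpotent group
contains a subgroup of even index.
\end{maintheorem}

Erd\H{o}s and Selfridge asked whether a distinct covering system can
have only odd moduli. We do not answer that question in full, but in
Section~\ref{sec:congruences} we answer it for composite moduli.

\begin{maintheorem}[Theorem~\ref{thm:congruences}]\label{thm:B}
There is no covering system whose moduli are distinct, odd and
composite. In fact, a distinct covering system with odd moduli must have
a prime modulus less than~$1200$.
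\end{maintheorem}

Covering systems go back to Erd\H{o}s~\cite{Erdos}, and two questions
have driven much of the work on them: whether the least modulus of a
distinct system is bounded, and whether an odd distinct system exists.
Hough~\cite{Hough} solved the first. On the second, write $Q$ for the
least common multiple of the moduli of an odd distinct system. Hough and
Nielsen~\cite{HN} proved that $3\mid Q$. Balister, Bollob\'as, Morris,
Sahasrabudhe and Tiba proved that $9\mid Q$ or $15\mid Q$~\cite{BBMST1},
and that $Q$ is not squarefree~\cite{BBMST2}. The strongest results we
know of are due to Dai, Li, Li and Yi~\cite{DLLY}: $45\mid Q$, and the
least modulus is at most~$9$. These results and Theorem~\ref{thm:B} do
not imply one another. In particular, the earlier results leave open a
composite system with least modulus~$9$, and such a system would give an
odd distinct covering of~$\Z^2$ (see Remark~\ref{rem:equivalence}).

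Cremona and Koymans~\cite{CK} developed the structure theory of lattice
coverings of~$\Z^2$, and pointed to coverings with distinct indices as a
problem left unexplored. Duan, Ge, Wang, Wang and Xue~\cite{DGWWX} have
since proved the analogue of Hough's theorem for $\Z^n$ and for finite
nilpotent groups. With Theorem~\ref{thm:A}, both classical questions are
therefore settled for lattice coverings.

Our proof uses the distortion method of~\cite{BBMST1}, which grew out
of~\cite{Hough}. The idea of replacing moment estimates in that method
by a comparison with nested events, valid for all increasing convex
functions, appears in~\cite{DLLY}, where it is traced to the
Lorentz--Tchen rearrangement inequality. Convexity is also used by
Balister and Mackay~\cite{BM}. We prove the form of the comparison that
we need, and combine it with three devices. First, at every prime we
remove the classes of prime power modulus without loss of mass, in the
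spirit of the conditioning used at particular primes
in~\cite{BBMST2,DLLY}. Second, we discard covered points, so that the
decreasing total mass improves the later estimates. Third, a Poisson
majorant lets us treat many primes in one step. The numerical part of
the proof is then short enough to be printed in full, and each number
can be checked from the preceding row of a table.

In Section~\ref{sec:boxes} we reduce both theorems to a statement about
boxes in a product of finite sets. Section~\ref{sec:one-prime} treats
one prime, and Section~\ref{sec:blocks} a block of primes. In
Section~\ref{sec:odd} we combine these steps to prove
Theorem~\ref{thm:A}, and Section~\ref{sec:congruences} returns to
congruences. The tables are in Appendix~\ref{app:tables}.

\section{Lattice coverings and box coverings}\label{sec:boxes}
From now on $p$ and $q$ denote odd primes. For each $p$ let $\Omega_p$
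be a finite nonempty set with uniform probability measure $P_p$. We
assume that almost all of these sets are single points, and put
$\Omega=\prod_p\Omega_p$.

\begin{definition}
Let $d\ge1$ be odd. A \emph{box of type $d$} is a product
$\prod_pB_p\subseteq\Omega$ such that $B_p=\Omega_p$ when $p\nmid d$,
and $P_p(B_p)\le p^{-\ord_p(d)}$ when $p\mid d$.

A finite set $D$ of odd integers greater than~$1$ \emph{supports a box
covering} if some such $\Omega$ is a union $\bigcup_{d\in D}A_d$, where
each $A_d$ is a box of type~$d$.
\end{definition}

The first part of the next lemma is the usual Sylow decomposition, used
for the same purpose in~\cite{DGWWX}. The second part shows what is
gained from homogeneity: subgroups of prime index can be avoided at no
cost.

\begin{lemma}\label{lem:reduction}
Let $G$ be a nilpotent group, and let $D$ be a finite set of odd
integers greater than~$1$. For $d\in D$ let $L_d$ be a subgroup of
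index~$d$ in~$G$.
\begin{enumerate}
\item[(i)] If $G=\bigcup_{d\in D}g_dL_d$ for some $g_d\in G$, then $D$
supports a box covering.
\item[(ii)] If $G=\bigcup_{d\in D}L_d$, then the set of composite
elements of $D$ supports a box covering.
\end{enumerate}
\end{lemma}

\begin{proof}
After factoring out the intersection of all conjugates of the $L_d$, we
may assume that $G$ is finite. Then $G$ is the direct product of its
Sylow subgroups, and each $L_d$ is the product of its intersections with
them. Every $L_d$ contains the Sylow $2$-subgroup, which we also factor
out. Thus $G=\prod_pG_p$ and $L_d=\prod_pL_{d,p}$, where $L_{d,p}$ has
index $p^{\ord_p(d)}$ in $G_p$. Taking $\Omega_p=G_p$ proves~(i).

For (ii), take $\Omega_p=G_p$ if $p\notin D$. If $p\in D$, then
$K_p=L_{p,p}$ is normal of index $p$ in $G_p$, and we take $\Omega_p$ to
be a coset of $K_p$ other than $K_p$ itself. In this case, a subgroup
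$L$ of $G_p$ which meets $\Omega_p$ maps onto $G_p/K_p$, so
\[
\frac{|L\cap\Omega_p|}{|\Omega_p|}=\frac{|L|/p}{|G_p|/p}
=\frac1{[G_p:L]}.
\]
Hence each $L_d\cap\Omega$ is a box of type~$d$. These boxes
cover~$\Omega$, and those with $d$ prime are empty.
\end{proof}

\section{Sieving by one prime}\label{sec:one-prime}
In this section and the next we fix $\Omega$, a finite set $D$ of odd
integers greater than~$1$ which \emph{contains no prime less
than~$1200$}, and a box $A_d$ of type $d$ for each $d\in D$. We put
\[
s_p=\begin{cases}p-1/p&\text{if $p<1200$,}\\
p-1&\text{if $p>1200$,}\end{cases}
\]
and write $y_+=\max(y,0)$.

For $z\ge2$ let $\Omega^{(z)}=\prod_{p\le z}\Omega_p$. An integer is
\emph{$z$-smooth} if it has no prime factor greater than~$z$. We regard
a box of $z$-smooth type as a subset of $\Omega^{(z)}$.

\begin{definition}
A \emph{load} of level $z$ is a function
$N=\sum_{d\in E}\one_{B_d}$ on $\Omega^{(z)}$, where $E$ is a finite set
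of odd $z$-smooth positive integers containing~$1$, and $B_d$ is any box
of type~$d$.

A \emph{sieving measure} of level $z$ is a nonzero, nonnegative, finite
measure $\mu$ on $\Omega^{(z)}$ such that $\mu(A_d)=0$ for all
$z$-smooth $d\in D$. Its \emph{mass} is $\mu(\Omega^{(z)})$, and its
\emph{profile} is the function
\[
H_\mu(t)=\max_N\int(N-t)_+\,d\mu\qquad(t>0),
\]
where $N$ runs over the loads of level~$z$.
\end{definition}

The maximum exists, because only finitely many types admit a nonempty
box. At level~$2$ the space is a point, and the unit mass is a sieving
measure with profile $(1-t)_+$. If there are sieving measures of
arbitrarily large level, then the $A_d$ do not cover~$\Omega$.

A profile is controlled by finitely many of its values, as follows.

\begin{lemma}\label{lem:completion}
Let $\mu$ be a sieving measure of mass $M$, and suppose that
$H_\mu(t_i)\le h_i$ for some $0<t_1<\dots<t_r$. Let $h$ be the
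continuous function with $h(t_i)=h_i$ which is linear on each
$[t_i,t_{i+1}]$, has slope $-M$ on $(0,t_1]$, and is constant on
$[t_r,\infty)$. Then $H_\mu\le h$.
\end{lemma}

\begin{proof}
For each load $N$, the function $t\mapsto\int(N-t)_+\,d\mu$ is convex,
with slopes between $-M$ and~$0$, and is at most $h_i$ at~$t_i$.
\end{proof}

We call $h$ the \emph{completion} of the data $M,(t_i,h_i)$.

\begin{proposition}\label{prop:step}
Let $\mu$ be a sieving measure of level $p-1$ and mass~$M$. Choose $T$
with $0<T\le s_p-1$, and set
\begin{equation}\label{eqn:pi}
u=\frac1{s_p-T},\qquad \pi_1=1-\frac{u(p-1)}p,\qquad
\pi_k=\frac{u(p-1)^2}{p^k}\quad(k\ge2).
\end{equation}
Suppose that
\begin{equation}\label{eqn:step-mass}
0<M'\le M-uH_\mu(T).
\end{equation}
Then there is a sieving measure $\mu'$ of level $p$ and mass $M'$ with
\begin{equation}\label{eqn:step-profile}
H_{\mu'}(t)\le\sum_{k\ge1}k\pi_kH_\mu(t/k)\qquad(t>0).
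\end{equation}
\end{proposition}

\begin{proof}
Put $w_0=1$ and $w_e=u(p-1)p^{-e}$ for $e\ge1$. Since $u\le1$, the
numbers $\pi_k=w_{k-1}-w_k$ are nonnegative, and their sum is~$1$.

For $x\in\Omega^{(p-1)}$, let $U_x$ be the set of $y\in\Omega_p$ such
that $(x,y)$ lies in no $A_d$ for which $p$ is the largest prime factor
of~$d$. Let $\nu_x$ be the restriction of $P_p$ to $U_x$, multiplied by
\[
\min\bigl(u(p-1),\,1/P_p(U_x)\bigr),
\]
with $\nu_x=0$ if $U_x$ is empty. Thus $\nu_x$ has mass at most~$1$, and
$\nu_x\le u(p-1)P_p$. The measure $\mu^*(x,y)=\mu(x)\nu_x(y)$ vanishes
on $A_d$ for all $p$-smooth $d\in D$. We show that it has mass at least
$M-uH_\mu(T)$ and satisfies~\eqref{eqn:step-profile}. Scaling it down to
mass $M'$ then gives~$\mu'$.

First consider the mass. If $dp^e\in D$, where $e\ge1$ and $d$ is
$(p-1)$-smooth, then $A_{dp^e}$ is the product of a box
$A'_{d,e}\subseteq\Omega^{(p-1)}$ of type $d$ and a subset of $\Omega_p$
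of measure at most $p^{-e}$. For each $e\ge1$ define
\[
N_e=1+\sum_{d>1}\one_{A'_{d,e}},
\]
the sum being over these~$d$. This is a load, since there is only one
box of each type. The union bound gives
$1-P_p(U_x)\le\sum_{e\ge1}p^{-e}N_e(x)$. When $p<1200$ we may subtract
$1/p$ from the right-hand side, because $p\notin D$. In either case,
\[
(p-1)P_p(U_x)\ge s_p-\overline N(x),\qquad\text{where }
\overline N=\sum_{e\ge1}(p-1)p^{-e}N_e.
\]
It follows that
\[
\nu_x(\Omega_p)\ge\min\bigl(1,\,u(s_p-\overline N(x))\bigr)
=1-u(\overline N(x)-T)_+.
\]
As $\overline N$ is a convex combination of loads, we have
$\int(\overline N-T)_+\,d\mu\le H_\mu(T)$. This gives the bound on the
mass.

Now let $N$ be any load of level $p$, and write
\[
N(x,y)=\sum_{e\ge0}\sum_d\one_{B_{d,e}}(x)\one_{C_{d,e}}(y),
\]
where $B_{d,e}\times C_{d,e}$ is its box of type $dp^e$, with
$p\nmid d$. Then $\nu_x(C_{d,e})\le w_e$ for all $e\ge0$. Each function
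$n_e=\sum_d\one_{B_{d,e}}$ is bounded above by a load of level $p-1$.
Put $S_0=0$, $S_k=n_0+\dots+n_{k-1}$ and $\phi(v)=(v-t)_+$.

Fix $x$, and list the sets $C_{d,e}$ for which $x\in B_{d,e}$ as
$C_1,C_2,\dots$, in order of nondecreasing~$e$. Since $\phi(0)=0$ and
the increments of $\phi$ are nondecreasing,
\[
\phi(N(x,y))=\phi\Bigl(\sum_i\one_{C_i}(y)\Bigr)
\le\sum_i\bigl(\phi(i)-\phi(i-1)\bigr)\one_{C_i}(y).
\]
The sets with exponent $e$ occupy the positions
$S_e(x)<i\le S_{e+1}(x)$. Integrating and summing by parts, we obtain
\begin{align*}
\int\phi(N(x,y))\,d\nu_x(y)
&\le\sum_{e\ge0}w_e\bigl(\phi(S_{e+1}(x))-\phi(S_e(x))\bigr)\\
&=\sum_{k\ge1}\pi_k\phi(S_k(x))
\le\sum_{k\ge1}\pi_k\sum_{e=0}^{k-1}\bigl(n_e(x)-t/k\bigr)_+.
\end{align*}
Integration with respect to $\mu$ gives~\eqref{eqn:step-profile}.
\end{proof}

We refer to $T$ as the \emph{threshold} at $p$. Substituting a power of
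$t$ into~\eqref{eqn:step-profile} gives the following.

\begin{corollary}\label{cor:power}
In Proposition~\ref{prop:step}, suppose that $H_\mu(t)\le Ct^{-\kappa}$
for all $t>0$, where $\kappa>0$. Then $H_{\mu'}(t)\le C't^{-\kappa}$ for
all $t>0$, where
\[
\frac{C'}C=\sum_{k\ge1}\pi_kk^{\kappa+1}
=1+u\sum_{e\ge1}\frac{p-1}{p^e}
\bigl((e+1)^{\kappa+1}-e^{\kappa+1}\bigr).
\]
\end{corollary}

\section{Sieving by a block of primes}\label{sec:blocks}
Here we replace the weights $\pi_k$ by Poisson weights, which combine
simply when several primes are treated in succession.

\begin{lemma}\label{lem:poisson}
Suppose that $p\ge13$ and $1/p\le u\le1/2$, and let $\pi_k$ be as
in~\eqref{eqn:pi}. If $g$ is nonnegative, nondecreasing and convex on
$[1,\infty)$, then
\[
\sum_{k\ge1}\pi_kg(k)\le\exp(-u)\sum_{j\ge0}\frac{u^j}{j!}\,g(2^j).
\]
\end{lemma}

\begin{proof}
Let $X$ take the value $k$ with probability $\pi_k$, and let $Y=2^J$,
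where $J$ is Poisson with mean~$u$. On the positive integers, $g$ is a
constant plus a nonnegative combination of the functions
$k\mapsto(k-m)_+$, for integers $m\ge1$. Also
$\E(X-m)_+=\sum_{e\ge m}u(p-1)p^{-e}=up^{1-m}$. So it is enough to prove
that $\E(Y-m)_+\ge up^{1-m}$.

For $m=1$ and $m=2$ we have
\[
\E(Y-1)_+=\exp(u)-1\ge u,\qquad
\E(Y-2)_+=\exp(u)+\exp(-u)-2\ge u^2\ge u/p.
\]
For $m\ge3$, choose $j$ with $2^{j-1}\le m<2^j$. Then
$2\cdot j!\le13^{m-j}$. For $j=2,3$ this holds because $m-j\ge1$. For
$j\ge4$ it holds because $m-j\ge2^{j-2}$ and
$2\cdot j!\le4^{2^{j-2}}$. Hence
\[
\E(Y-m)_+\ge\exp(-u)\frac{u^j}{j!}\ge\frac{up^{1-j}}{2\cdot j!}
\ge up^{1-m}.\qedhere
\]
\end{proof}

For $\lambda\ge0$ and a nonnegative function $h$ on $(0,\infty)$, define
\[
(Q_\lambda h)(t)=\exp(-\lambda)\sum_{j\ge0}\frac{(2\lambda)^j}{j!}\,
h(t/2^j).
\]
These operators preserve inequalities between functions, and
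$Q_\lambda Q_{\lambda'}=Q_{\lambda+\lambda'}$.

\begin{proposition}\label{prop:block}
Let $\mu$ be a sieving measure of level $z\ge12$ and mass $M$, and
suppose that $(z,z']$ contains exactly $n\ge1$ primes. Let $T>0$ satisfy
$T\le s_p-2$ for all of them, and let
\begin{equation}\label{eqn:lambda}
\lambda\ge\sum_{z<p\le z'}\frac1{s_p-T}.
\end{equation}
Suppose that
\begin{equation}\label{eqn:block-mass}
0<M'\le M-\frac\lambda{2n}
\bigl((n+1)H_\mu(T)+(n-1)(Q_\lambda H_\mu)(T)\bigr).
\end{equation}
Then there is a sieving measure $\mu'$ of level $z'$ and mass $M'$ with
$H_{\mu'}\le Q_\lambda H_\mu$.
\end{proposition}

\begin{proof}
For any sieving measure $\rho$ and any $t>0$, the function
\[
g(v)=vH_\rho(t/v)=\max_N\int(vN-t)_+\,d\rho
\]
is nondecreasing and convex, and grows at most linearly. This has two
consequences. By Lemma~\ref{lem:poisson}, one application of
Proposition~\ref{prop:step} to $\rho$, at a prime in the block and with
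threshold~$T$, gives a profile at most $Q_uH_\rho$. Also, the sequence
$g(2^j)$ has nonnegative first and second differences. Their Poisson
averages are the first two derivatives of
$\sigma\mapsto(Q_\sigma H_\rho)(t)$, so this function is nondecreasing
and convex.

Let $u_1,\dots,u_n$ be the terms of the sum in~\eqref{eqn:lambda}, in
increasing order of~$p$. Put $\sigma_i=u_1+\dots+u_i$ and
$f(\sigma)=(Q_\sigma H_\mu)(T)$. Apply Proposition~\ref{prop:step} to
the primes in turn, with equality in~\eqref{eqn:step-mass}. As long as
the mass remains positive, the profile after $i$ steps is at most
$Q_{\sigma_i}H_\mu$, and step $i$ loses mass at most
$u_if(\sigma_{i-1})$. By the Cauchy--Schwarz inequality,
\[
\sum_{i=1}^nu_i\sigma_{i-1}
=\frac12\Bigl(\sigma_n^2-\sum_{i=1}^nu_i^2\Bigr)
\le\frac{n-1}{2n}\,\sigma_n^2.
\]
Bounding $f$ by its chord on $[0,\sigma_n]$ therefore gives
\[
\sum_{i=1}^nu_if(\sigma_{i-1})
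\le\frac{\sigma_n}{2n}\bigl((n+1)f(0)+(n-1)f(\sigma_n)\bigr)\le M-M',
\]
since $\sigma_n\le\lambda$. So the mass never falls below $M'$. The
final profile is at most $Q_{\sigma_n}H_\mu\le Q_\lambda H_\mu$, and we
scale the final measure down to mass~$M'$.
\end{proof}

\section{Coverings with distinct odd indices}\label{sec:odd}
We can now prove the statement to which Theorems~\ref{thm:A}
and~\ref{thm:B} reduce.

\begin{theorem}\label{thm:boxes}
If a finite set $D$ of odd integers greater than~$1$ supports a box
covering, then $D$ contains a prime less than~$1200$.
\end{theorem}

Suppose that $D$ contains no such prime, and take any $\Omega$ and boxes
$A_d$, as in Section~\ref{sec:one-prime}. Starting from the unit mass at
level~$2$, we construct sieving measures of all levels, in three stages.

Each row of Tables~\ref{tab:primes} and~\ref{tab:blocks} lists a mass
$M$ and values at certain points~$t$. We show that there is a sieving
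measure of that level and mass whose profile is at most the completion
of the row. The rows need not be the exact values of any recursion:
only the inequalities stated below are used.

\subsection{Primes up to 61}
Let $M$ and $h$ be the mass and completion of one row of
Table~\ref{tab:primes}, starting with $M=1$ and $h(t)=(1-t)_+$. The next
row has a prime $p$, a threshold $T$, a mass $M'$ and entries $h'(t)$.
With $u=p/(p^2-Tp-1)$ and $\pi_k$ as in~\eqref{eqn:pi}, these satisfy
\begin{equation}\label{eqn:check1}
M'\le M-uh(T),\qquad h'(t)\ge\sum_{k\ge1}k\pi_kh(t/k)
\quad\text{for each listed $t$.}
\end{equation}
The series converge geometrically, as $h$ is bounded.

\begin{example}
For $p=17$ we have $T=4$ and $u=17/220$. In units of $10^{-5}$, the row
for $p=13$ gives
\[
M-uh(4)=57362-\tfrac{17}{220}\cdot66674>52209.
\]
For $t=16$, the terms $k=1,\dots,5$ of the series and the remaining tail
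total at most
\[
7150.3+3603.2+598.5+63.2+6.2+0.6=11422.
\]
\end{example}

By Proposition~\ref{prop:step}, Lemma~\ref{lem:completion} and
induction, we obtain a sieving measure $\mu_1$ of level~$61$ and mass
$0.27743$, whose profile is at most the completion $h$ of the last row.
We claim that
\begin{equation}\label{eqn:power61}
H_{\mu_1}(t)\le46\,t^{-3/2}\qquad(t>0).
\end{equation}
On an interval where $h(t)=a-bt$, the function $t^{3/2}h(t)$ has its
maximum at $t=3a/(5b)$ or at an endpoint. Its largest value on
$(0,1024]$ occurs in $[32,48]$, and is less than~$45.7$.

For $t\ge1024$ we start from $(1-t)_+\le\frac4{27}t^{-2}$, and apply
Corollary~\ref{cor:power} with $\kappa=2$ at each step. Writing $u_p$
for the value of $u$ at $p$, this gives
\[
H_{\mu_1}(t)\le\frac4{27t^2}\prod_{3\le p\le61}
\Bigl(1+u_p\Bigl(7+\frac{12}{p-1}+\frac6{(p-1)^2}\Bigr)\Bigr)
\le\frac{4\cdot9200}{27t^2}.
\]
The last expression is less than $43\,t^{-3/2}$ for $t\ge1024$, which
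proves~\eqref{eqn:power61}.

\subsection{Primes from 67 to 10000}
Each row of Table~\ref{tab:blocks} treats the $n$ primes which exceed
the preceding level and are at most the listed level~$z$. The first row
follows the last row of Table~\ref{tab:primes}. The listed $T$ and
$\lambda$ satisfy~\eqref{eqn:lambda}. If $M,h$ belong to the preceding
row and $M',h'$ to the current one, then
\begin{equation}\label{eqn:check2}
\begin{gathered}
h'(t)\ge(Q_\lambda h)(t)\quad\text{for each listed $t$, including
$t=T$,}\\
M'\le M-\frac\lambda{2n}\bigl((n+1)h(T)+(n-1)h'(T)\bigr).
\end{gathered}
\end{equation}
Proposition~\ref{prop:block} and Lemma~\ref{lem:completion} now give a
sieving measure $\mu_2$ of level $10^4$ and mass $0.0209$.

The operator $Q_\lambda$ multiplies the function $t^{-3/2}$ by
$\exp((2^{5/2}-1)\lambda)$, and the twelve values of $\lambda$ have sum
$1.1668$. So~\eqref{eqn:power61} gives
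\begin{equation}\label{eqn:power-final}
H_{\mu_2}(t)\le46\exp(4.657\cdot1.1668)\,t^{-3/2}\le10600\,t^{-3/2}
\qquad(t>0).
\end{equation}

\subsection{The remaining primes}
Put $X=10^4$, $\ell=\log X$ and $\sigma(y)=\sum_{X<q\le y}1/q$. At each
prime $p>X$ we apply Proposition~\ref{prop:step} with $T=(p-1)/3$, so
that $u=3/(2(p-1))$, and with equality in~\eqref{eqn:step-mass}. For
$\kappa=3/2$ the factor in Corollary~\ref{cor:power} is at most
$1+4.658u\le\exp(7/p)$. By~\eqref{eqn:power-final}, as long as the mass
remains positive, the mass lost at $p$ is at most
\begin{equation}\label{eqn:loss}
10600\exp(7\sigma(p))\,uT^{-3/2}
\le7.8\cdot10600\,\exp(7\sigma(p))\,p^{-5/2}.
\end{equation}

Rosser and Schoenfeld~\cite[Theorem~5]{RS} proved that for $y\ge286$ the
sum of the reciprocals of all primes up to $y$ differs from
$\log\log y+B$ by less than $1/(2\log^2y)$, where $B$ is Mertens'
constant. Hence, for $p>X$,
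\[
\sigma(p)\le\log\frac{\log p}{\ell}+\frac1{\ell^2}
\le\frac{\log(p/X)}{\ell}+\frac1{\ell^2},
\]
which says that $p\ge X\exp(\ell\sigma(p)-1/\ell)$. Put
$a=3\ell/2-7$, so that $a>6.815$. As $\sigma$ increases by $1/p$ at each
prime $p>X$, comparison with an integral gives
\begin{align*}
\sum_{p>X}\frac{\exp(7\sigma(p))}{p^{5/2}}
&\le\frac{\exp(3/(2\ell))}{X^{3/2}}\sum_{p>X}\frac{\exp(-a\sigma(p))}p\\
&\le\frac{1.177}{10^6}\int_0^\infty\exp(-av)\,dv<1.73\cdot10^{-7}.
\end{align*}
Thus the sum of~\eqref{eqn:loss} over all $p>X$ is less than $0.0144$,
whereas $\mu_2$ has mass $0.0209$. The mass therefore stays positive at
every step, and there are sieving measures of arbitrarily large level.
So the $A_d$ do not cover $\Omega$, and Theorem~\ref{thm:boxes} is
proved.\qed

\subsection{Lattices and nilpotent groups}
The following is Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:lattices}
No nilpotent group, and in particular no $\Z^n$, is the union of
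finitely many proper subgroups with distinct odd indices.
\end{theorem}

\begin{proof}
Otherwise Lemma~\ref{lem:reduction}(ii) would give a set of odd
composite numbers which supports a box covering. This contradicts
Theorem~\ref{thm:boxes}.
\end{proof}

\begin{remark}
Distinctness cannot be dropped, since $\Z^2$ is the union of its four
lattices of index~$3$. The word ``odd'' cannot be dropped,
by~\cite{CM}. We have not assumed that the lattices have cyclic
quotients, nor that the covering is irredundant.
\end{remark}

\section{Covering systems of congruences}\label{sec:congruences}
We end with the inhomogeneous problem. The case $G=\Z$ of the next
result is Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:congruences}
Suppose that a nilpotent group $G$ is the union of finitely many cosets
of proper subgroups, whose indices are distinct and odd. Then one of the
indices is a prime less than~$1200$.
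\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduction}(i) the set of indices supports a box
covering, so Theorem~\ref{thm:boxes} applies.
\end{proof}

\begin{remark}\label{rem:equivalence}
Any proof of Theorem~\ref{thm:A}, even for $\Z^2$ alone, has to exclude
distinct covering systems with odd composite moduli. This follows from
the construction of Cochrane and Myerson~\cite{CM}. Suppose that the
classes $a_i\bmod m_i$ form such a system, and let $Q$ be the least
common multiple of the~$m_i$. The lattices
\[
\{(x,y):x\equiv a_iy\ (\mathrm{mod}\ m_i)\}
\qquad\text{and}\qquad
\{(x,y):p\mid y\}\quad(p\mid Q)
\]
have distinct odd indices. A vector $(x,y)$ lying in none of the
lattices of the second kind has $y$ invertible modulo~$Q$. Then
$xy^{-1}\equiv a_i\pmod{m_i}$ for some~$i$. So these lattices would
cover~$\Z^2$.
\end{remark}

\begin{remark}
The original Erd\H{o}s--Selfridge problem remains open. The absence of
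prime moduli enters our argument only through the value $s_p=p-1/p$ in
place of $p-1$, and we have not found thresholds which keep the mass
positive without this gain. By Theorem~\ref{thm:B} and~\cite{DLLY}, an
odd distinct covering system would either have $3$, $5$ or $7$ as a
modulus, or have as moduli both $9$ and a prime $p$ with $11\le p<1200$.
\end{remark}

\newpage
\appendix
\section{Masses and profiles}\label{app:tables}
Each table is printed in two parts, and a row continues from the upper
part to the lower. Masses have been rounded down, and profile values and
$\lambda$ rounded up. A blank means that the point is not listed in that
row. The value there is given by the completion of
Lemma~\ref{lem:completion}, formed with the mass of the same row.

\begin{table}[ht]
\caption{Primes up to $61$, satisfying~\eqref{eqn:check1}. The mass $M$
and the profile values are in units of $10^{-5}$.}
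\label{tab:primes}
\footnotesize\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|r|r|r|rrrrrrrr|}
\hline
$p$&$T$&$M$&$t=1$&2&3&4&6&8&12&16\\
\hline
3&1&100000&60000&20000&6667&2223&247&28&1&\\
5&1&84210&102106&49474&28001&15566&6025&2779&637&228\\
7&2&74024&140466&82261&54494&34851&17826&10083&3817&1891\\
11&2&64790&164542&104723&73703&50112&28592&17428&7813&4291\\
13&3&57362&&127372&93638&66674&40972&26320&13160&7711\\
17&4&52209&&146080&110628&81453&52511&34933&18715&11422\\
19&4&46759&&162839&126325&95690&63977&43767&24687&15542\\
23&6&42985&&177958&140866&109322&75228&52671&30928&19956\\
29&8&40472&&190547&153184&121113&85154&60712&36728&24144\\
31&8&37828&&202368&164874&132449&94848&68719&42631&28483\\
37&12&36120&&&175995&143359&104301&76652&48588&32929\\
41&12&34443&&&185809&153056&112881&83959&54164&37150\\
43&12&32694&&&&162337&121257&91179&59751&41433\\
47&16&31356&&&&171799&129951&98758&65694&46039\\
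53&16&30111&&&&179837&137435&105406&70978&50178\\
59&16&28943&&&&186824&144014&111340&75746&53949\\
61&16&27743&&&&193551&150412&117186&80488&57731\\
\hline
\end{tabular}

\medskip
\begin{tabular}{|r|rrrrrrrrrrr|}
\hline
$p$&$t=24$&32&48&64&96&128&192&256&384&512&1024\\
\hline
5&27&7&2&&&&&&&&\\
7&504&214&39&15&4&3&&&&&\\
11&1483&731&192&86&19&9&5&4&&&\\
13&3100&1660&533&262&69&33&11&7&5&&\\
17&5038&2835&1026&535&161&80&24&13&7&6&\\
19&7336&4282&1689&919&305&157&48&25&11&8&7\\
23&9923&5956&2506&1408&504&268&86&45&17&11&8\\
29&12476&7644&3372&1939&734&400&134&71&26&16&9\\
31&15201&9479&4350&2550&1011&562&197&106&38&23&11\\
37&18064&11435&5426&3234&1333&754&275&150&54&32&13\\
41&20841&13359&6514&3935&1674&960&362&200&73&42&15\\
43&23709&15370&7677&4693&2053&1193&463&259&96&55&18\\
47&26843&17591&8987&5557&2495&1467&586&331&125&71&22\\
53&29702&19638&10217&6377&2924&1736&709&405&155&88&26\\
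59&32339&21543&11379&7158&3340&1999&832&479&186&106&30\\
61&35012&23488&12581&7972&3781&2280&966&560&221&126&35\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Blocks of primes from $67$ to $10^4$,
satisfying~\eqref{eqn:lambda} and~\eqref{eqn:check2}. The numbers
$\lambda$ and $M$ and the profile values are in units of $10^{-4}$.}
\label{tab:blocks}
\footnotesize\setlength{\tabcolsep}{2.8pt}
\begin{tabular}{|r|r|r|r|r|rrrrrrrr|}
\hline
$z$&$n$&$T$&$\lambda$&$M$&$t=4$&6&8&12&16&24&32&48\\
\hline
83&5&24&1002&2366&22565&18133&14599&10445&7731&4929&3410&1939\\
113&7&32&1002&1965&&21481&17832&13226&10086&6715&4781&2862\\
157&7&48&758&1719&&&20432&15589&12143&8328&6054&3750\\
223&11&64&899&1447&&&23648&18630&14889&10554&7857&5049\\
307&15&96&926&1217&&&&21980&18058&13213&10076&6703\\
439&22&128&914&998&&&&&21477&16205&12650&8686\\
599&24&192&751&856&&&&&24398&18930&15054&10600\\
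863&41&256&890&698&&&&&&22359&18230&13214\\
1200&46&384&726&597&&&&&&&21074&\\
2400&161&512&1365&400&&&&&&&26951&\\
5000&312&1024&1305&276&&&&&&&&\\
10000&560&2048&1130&209&&&&&&&&\\
\hline
\end{tabular}

\medskip
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|r|rrrrrrrrr|}
\hline
$z$&$t=64$&96&128&192&256&384&512&1024&2048\\
\hline
83&1268&645&402&184&110&47&27&7&5\\
113&1925&1039&666&326&201&91&54&14&7\\
157&2575&1445&945&483&304&144&87&24&10\\
223&3548&2075&1389&743&478&237&147&42&15\\
307&4818&2929&2004&1118&735&380&241&73&24\\
439&6380&4015&2805&1625&1089&585&379&121&39\\
599&7922&5119&3636&2167&1475&817&537&179&58\\
863&10081&6709&4857&2988&2071&1185&792&277&92\\
1200&12128&&6071&&2690&1579&1069&388&132\\
2400&16709&&8969&&4257&&1812&702&252\\
5000&21938&&12599&&6367&&2883&1185&450\\
10000&&&&&&&&&720\\
\hline
\end{tabular}
\end{table}

\end{document}
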